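\documentclass[12pt]{iopart}

\newcommand{\nn}{\nonumber}
\newcommand{\db}{\bar\partial}
\newcommand{\cB}{{\cal B}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title[All-order corrections to JIMWLK from the classical EOMs]{All-order corrections to JIMWLK evolution from the classical equations of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve to all orders the Yang-Mills equations for the Weizs\"acker-Williams field that enters the wave function kernel of high energy QCD. For any number of partons the solution is a sum over trees of single-valued hyperlogarithms. On a dipole, and for any number of colours $N$, the evolution keeps the Balitsky-Kovchegov (BK) form, with a non-negative splitting kernel that is even in $\alpha_s$. The known cancellation at $\cO(\alpha_s^2)$ therefore repeats at every even order, but every higher odd order corrects the BK equation at leading $N$. We give the $\cO(\alpha_s^3)$ term explicitly and, at large $N$, sum the whole series in terms of one Mellin-Barnes integral. The series converges for $\alpha_sN<2$. It changes the tail of the dipole kernel from $|z|^{-4}$ to $|z|^{-2-2\nu}$, with $\nu=\sqrt{1-(\alpha_sN/2)^2}$.
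\end{abstract}

\section{Introduction: the wave function kernel and the classical field}
\label{intro}

At high energy the soft gluons of a hadron are described by the classical field of its fast partons \cite{MV} (see the review \cite{review}). The energy dependence of scattering amplitudes then follows from the JIMWLK equation \cite{JIMWLK} or from its mean field version, the BK equation \cite{BK}. In the wave function approach of Kovner and Lublinsky \cite{KL} the evolution kernel is built from the Weizs\"acker-Williams (WW) field of the projectile. JIMWLK results when the equations of motion (EOMs) for this field are linearized.

Albacete, Armesto and Milhano \cite{AAM1,AAM2} included the first nonlinear term. They found that the resulting $\cO(\alpha_s^2)$ correction vanishes on a single dipole, so that the BK equation is unchanged, and they left the higher orders open. Later the wave function of a dense projectile \cite{KLW} and the associated Hamiltonian \cite{AKLP} were derived, with the WW field kept as an implicit function of the charges. The familiar path-ordered solution \cite{WW} does not supply this function, because it is written in terms of covariant gauge sources. For commuting light-cone gauge sources the field has been expanded to order $g^5$, in the form of transverse convolutions \cite{LS}. In other directions, the complete evolution has been computed at two loops in QCD \cite{NLO} and at three loops in planar ${\cal N}=4$ Yang-Mills theory \cite{CH}, and large transverse logarithms have been resummed \cite{resum}. To our knowledge, the series begun in \cite{AAM1,AAM2} has been neither continued nor summed. We do both here.

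Consider partons at distinct points $x_k$, with Hermitian colour generators $T_k^a$ and density $\rho^a(z)=\sum_kT_k^a\,\delta^2(z-x_k)$. Let $\hat S$ be the product of their Wilson lines and $\Sigma=\langle\Psi|\hat S|\Psi\rangle$. The evolution equation of \cite{KL} is $\partial_Y\Sigma=\chi\Sigma$, with
\begin{equation}
\chi\Sigma=-\frac{1}{2\pi}\int d^2z\,\langle\Psi|\,b^a_ib^a_i\hat S+\hat Sb^a_ib^a_i-2S^{ab}(z)\,b^a_i\hat Sb^b_i\,|\Psi\rangle .
\label{kernel}
\end{equation}
Here $S_zt^bS_z^\dagger=S^{ab}(z)t^a$, and $S_z$ is the fundamental Wilson line. The Hermitian field $b_i^a(z)$ vanishes at infinity and obeys \cite{KL,KLW}
\begin{equation}
\partial_ib_i=g\rho,\qquad \partial_1b_2-\partial_2b_1+g\,b_1\times b_2=0,
\label{eom}
\end{equation}
where
\begin{equation}
(A\times B)^a=\frac12f^{abc}\left(A^bB^c+B^cA^b\right).
\label{cross}
\end{equation}
This ordering is the one in the operator equation of \cite{KL}, since $\frac12\epsilon_{ij}f^{abc}b_i^bb_j^c=(b_1\times b_2)^a$. The term $gf^{abc}b_i^bb_i^c$ sometimes displayed in Gauss's law vanishes with the same ordering, and does not contribute to the solutions used in \cite{AAM1,AAM2,KLW}. The product (\ref{cross}) is antisymmetric and satisfies $(A\times B)^\dagger=A^\dagger\times B^\dagger$. All our results refer to the evolution defined by (\ref{kernel})--(\ref{cross}).

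\section{The classical field at all orders}
\label{field}

We treat $z$ as a complex number, with $\db=(\partial_1+i\partial_2)/2$, and put $b_1-ib_2=g\cB/(2\pi)$. The two EOMs are the Hermitian and anti-Hermitian parts of
\begin{equation}
\db\cB=\pi\rho+\frac{\alpha_s}{2}\,\cB\times\cB^\dagger .
\label{dbar}
\end{equation}
The derivative is distributional, and the product is taken pointwise away from the partons. There is at most one solution in powers of $\alpha_s$. Indeed, at the first order at which two solutions differed, their difference would be an entire function vanishing at infinity.

To construct the solution we use Brown's single-valued hyperlogarithms \cite{SV}. These are real-analytic functions $L_w(z)$ on the plane without the points $x_k$. They are labelled by words $w$ in the letters $k$, and obey $L_\emptyset=1$ and $\partial_zL_{wk}=L_w/(z-x_k)$. The length of $w$ is called the weight. We need two standard properties \cite{SV}:
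\begin{enumerate}
\item Their complex span is closed under complex conjugation, which does not raise the weight, and under products, for which weights at most add.
\item Near $x_k$ each is a polynomial in $\ln|z-x_k|$ with real-analytic coefficients. The same holds at infinity in the variable $1/z$.
\end{enumerate}
Let $f$ belong to this span. By (i) and the conjugate of the differential equation, the span contains a solution of $\db F=f/(\bar z-\bar x_l)$, of weight at most one unit higher. By (ii) and Liouville's theorem it is unique up to a constant. We denote by $I_{kl}f$ the solution whose expansion at $x_k$ has no constant term. In the basis $\bar L_w$, the operation $I_{kl}$ appends a letter and subtracts a constant.

Now consider ordered binary trees with leaves labelled by partons. A tree $\tau$ is either a leaf $k$ or a pair $(\tau_1,\tau_2)$ of trees. Let $|\tau|$ be its number of branchings and $k(\tau)$ the label of its leftmost leaf. A leaf $k$ carries the colour operator $T_k$ and the function $F_k=1$. A pair carries
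\begin{equation}
T_{(\tau_1,\tau_2)}=T_{\tau_1}\times T_{\tau_2},\qquad
F_{(\tau_1,\tau_2)}=I_{k(\tau_1)k(\tau_2)}\left[F_{\tau_1}\bar F_{\tau_2}\right].
\label{rules}
\end{equation}
Every $T_\tau$ is Hermitian. We discard the trees that contain a pair of equal leaves $(k,k)$, since $T_k\times T_k=0$.

For each remaining tree with $|\tau|\geq1$ we have $F_\tau=\cO(r|\ln r|^c)$ for some $c$, as $r=|z-x_{k(\tau)}|\to0$. The proof is by induction. If $k(\tau_1)\neq k(\tau_2)$, then $\db F_\tau$ has no pole at $r=0$. If the two labels coincide, at least one subtree is not a leaf, and its function compensates the pole. In both cases $\db F_\tau$ is at most logarithmically singular. By (ii), $F_\tau=P(\ln r^2)+\cO(r|\ln r|^c)$ for a polynomial $P$, which contributes $P'(\ln r^2)/(\bar z-\bar x_{k(\tau)})$ to $\db F_\tau$. Hence $P$ is constant, and the definition of $I_{kl}$ makes it zero.

It follows that only single leaves produce delta functions, while for $\tau=(\tau_1,\tau_2)$
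\[
\db\,\frac{F_\tau}{z-x_{k(\tau)}}=\frac{F_{\tau_1}}{z-x_{k(\tau_1)}}\;\frac{\bar F_{\tau_2}}{\bar z-\bar x_{k(\tau_2)}}\,.
\]
Summing over trees, we obtain the solution of (\ref{dbar}),
\begin{equation}
b_1-ib_2=\frac{g}{2\pi}\sum_\tau\left(\frac{\alpha_s}{2}\right)^{|\tau|}\frac{F_\tau(z)}{z-x_{k(\tau)}}\;T_\tau .
\label{trees}
\end{equation}
Each term vanishes at infinity by (ii). The function $F_\tau$ has weight at most $|\tau|$ and involves only the partons in $\tau$. \Eref{trees} gives the integrand of (\ref{kernel}) at every order, for partons in arbitrary representations, with no infrared scale and no convolution left to perform.

The first nontrivial function is
\begin{equation}
F_{(k,l)}=\ln\frac{|z-x_l|^2}{|x_k-x_l|^2}\,.
\label{F1}
\end{equation}
It reproduces the $\cO(g^3)$ field of \cite{AAM1,AAM2}, with the arbitrary length in their logarithms fixed to $|x_k-x_l|$ by Gauss's law. The next order involves the Bloch-Wigner function $D(\xi)={\rm Im}\,{\rm Li}_2(\xi)+\ln|\xi|\arg(1-\xi)$. Define
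\[
H_{lm}(z)=\frac12\ln|\xi|^2\ln|1-\xi|^2+2iD(\xi),\qquad \xi=\frac{z-x_l}{x_m-x_l}\,.
\]
This function vanishes at $x_l$ and $x_m$, and differentiation gives $\db H_{lm}=F_{(l,m)}/(\bar z-\bar x_l)$. The whole $\cO(g^5)$ field is therefore specified by
\begin{eqnarray}
F_{(k,(l,m))}=H_{lm}(z)-H_{lm}(x_k),\qquad F_{((k,l),l)}=\frac12F_{(k,l)}^2,\nn\\
F_{((k,l),m)}=H_{ml}(z)-H_{ml}(x_k)+F_{(k,l)}(x_m)\,F_{(k,m)}(z)\quad(m\neq l),
\label{F2}
\end{eqnarray}
where the last product is omitted if $m=k$. Up to this order, repeated generators of a parton appear symmetrized, so full symmetrization of the solution for commuting charges gives the same field.

\section{The dipole model limit}
\label{dipole}

Take a quark at $u$ and an antiquark at $v$. Their colour states are $N\times N$ matrices $M$, with $T_u^aM=t^aM$, $T_v^aM=-Mt^a$ and $\hat SM=S_uMS_v^\dagger$. An orthonormal basis is $|0\rangle={\bf 1}/\sqrt N$, $|a\rangle=\sqrt2\,t^a$. The dipole $S$-matrix is $s(u,v)=\langle0|\hat S|0\rangle={\rm tr}(S_uS_v^\dagger)/N$. Introduce
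\[
E^a=\frac{|a\rangle\langle0|}{\sqrt{2N}},\qquad Q^a=-if^{abc}|b\rangle\langle c|,\qquad Z^a=d^{abc}|b\rangle\langle c| .
\]
The identity $2t^at^b=\delta^{ab}/N+(d^{abc}+if^{abc})t^c$ gives
\begin{equation}
T_{u,v}=\frac12Q\pm\left(E+E^\dagger+\frac12Z\right).
\label{charges}
\end{equation}
Since $Q$ is the total charge, $Q\times A=\frac i2[Q^bQ^b,A]$ for any operator $A$ transforming in the adjoint representation. The Casimir $Q^bQ^b$ equals $0$ on $|0\rangle$ and $N$ on $|a\rangle$. Using also (\ref{cross}) and $f^{abc}d^{bcd}=0$, we find
\begin{equation}
Q\times E=\frac{iN}{2}E,\qquad E\times E^\dagger=\frac{i}{4N}Q,\qquad Z\times Q=Z\times E=0 .
\label{algebra}
\end{equation}
Thus $Q$, $E$ and $E^\dagger$ close into an $su(2)$ algebra under the product (\ref{cross}), and $Z$ decouples. For every $N$, the operator EOMs of a dipole are the ordinary $SU(2)$ equations for two non-parallel classical charges.

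Explicitly, let $U=\ln|z-u|$ and $V=\ln|z-v|$, and write
\[
b_i=\frac{g}{2\pi}\left[\frac12A_iQ+\psi_iE+\psi_i^*E^\dagger+\frac12\partial_i(U-V)Z\right],\qquad \kappa=\frac{\alpha_sN}{2}\,.
\]
With $\delta_u=\delta^2(z-u)$, the EOMs become
\begin{eqnarray}
\partial_i\psi_i=2\pi(\delta_u-\delta_v),\qquad \epsilon_{ij}(\partial_i+i\kappa A_i)\psi_j=0,
\label{psi}\\
\partial_iA_i=2\pi(\delta_u+\delta_v),\qquad \epsilon_{ij}\partial_iA_j=-\frac{2i\kappa}{N^2}\,\epsilon_{ij}\psi_i\psi_j^* .
\label{A}
\end{eqnarray}

Only $E$ acts on the singlet, so $b_i^a|0\rangle=g\psi_it^a/(2\pi\sqrt N)$. Put $K=\psi_i^*\psi_i$. The operator $b^a_ib^a_i$ is colour invariant and has $|0\rangle$ as an eigenvector, with eigenvalue $(g/2\pi)^2K(N^2-1)/(2N)$. For the real emission, the Fierz identity gives
\[
S^{ab}(z)\langle0|b_i^a\hat Sb_i^b|0\rangle=\left(\frac{g}{2\pi}\right)^2K\left[\frac N2s(u,z)s(z,v)-\frac{s(u,v)}{2N}\right].
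\]
Hence, to all orders and for any $N$,
\begin{equation}
\chi\,s(u,v)=\frac{\alpha_sN}{2\pi^2}\int d^2z\;K(z;u,v)\left[s(u,z)s(z,v)-s(u,v)\right].
\label{BK}
\end{equation}
At $\kappa=0$ we recover $K_0=|u-v|^2/(|z-u|^2|z-v|^2)$. Equations (\ref{psi}) and (\ref{A}) are invariant under $\kappa\to-\kappa$, $\psi\to\psi^*$. By uniqueness $\psi(-\kappa)=\psi(\kappa)^*$, so $K$ is even in $\kappa$. {\it All even powers of $\alpha_s$ are therefore absent from (\ref{BK}).} The cancellation found in \cite{AAM1,AAM2} is the first instance.

To compute the next order we insert (\ref{F1}) and (\ref{F2}) in (\ref{trees}). By (\ref{charges}) and (\ref{algebra}), the colour factors are
\[
(T_u\times T_v)|0\rangle=-\frac{iN}{2}E|0\rangle,\qquad
\left[(T_u\times T_v)\times T_{u,v}\right]|0\rangle=-\frac{N^2}{8}E|0\rangle .
\]
From now on $\xi=(z-u)/(v-u)$, $\ell_u=\ln|\xi|^2$ and $\ell_v=\ln|1-\xi|^2$. Using $D(1-\xi)=-D(\xi)$, we get
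\begin{eqnarray}
\fl\psi_1-i\psi_2=\frac{1}{z-u}\left[1-\frac{i\kappa}{2}\ell_v-\frac{\kappa^2}{16}\left(\ell_v^2+\ell_u\ell_v-4iD(\xi)\right)\right]\nn\\
-\frac{1}{z-v}\left[1-\frac{i\kappa}{2}\ell_u-\frac{\kappa^2}{16}\left(\ell_u^2+\ell_u\ell_v+4iD(\xi)\right)\right]+\cO(\kappa^3).
\end{eqnarray}
The kernel $K$ is the part of $|\psi_1-i\psi_2|^2$ that is even in $\kappa$. In the cross term we use $2\bar\xi(\xi-1)=|\xi|^2+|1-\xi|^2-1+2i\,{\rm Im}\,\xi$. The result is
\begin{eqnarray}
\fl\frac{K}{K_0}=1+\kappa^2\Big\{D(\xi)\,{\rm Im}\,\xi\nn\\
\fl\qquad+\frac{\ell_u-\ell_v}{16}\left[|\xi|^2(3\ell_u-\ell_v)-|1-\xi|^2(3\ell_v-\ell_u)-\ell_u+\ell_v\right]\Big\}+\cO(\kappa^4).
\label{K2}
\end{eqnarray}
This is the first correction to the BK equation from the classical EOMs. It enters (\ref{BK}) at order $(\alpha_sN)^3$ and is exact in $N$. It does not vanish: for $|z-u|=|z-v|$ the braces reduce to $D(\xi)\,{\rm Im}\,\xi$, which is positive off the dipole axis.

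Next let $\Sigma$ be a product of dipoles, and consider the $\cO(\alpha_s^n)$ term of (\ref{kernel}) at fixed $z$. It consists of two trees joined at their roots, with $n+1$ leaves in total. Writing the structure constants as commutators turns its colour tensor into single traces of $n+1$ generators, possibly with $S_z$ and $S_z^\dagger$ inserted. The coefficients do not depend on $N$. We attach the leaves to $k$ active dipoles by the Fierz identity and count each trace as $\cO(N)$. A contraction raises the power of $N$ by at most one, and the first contraction that reaches a given dipole lowers it by one. The term is thus at most of order
\[
\alpha_s^nN^{1-k+(n+1-k)}=(\alpha_sN)^nN^{-2(k-1)} .
\]
The terms with $k=1$ are those of an isolated dipole, because $F_\tau$ involves only the partons in $\tau$. At leading $N$ the dipoles therefore split independently at every order, each according to (\ref{BK}).

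Finally we show that the series for $K$ converges at small $\kappa$, uniformly in $N$. Set $u=0$, $v=1$ and
\[
W=\left[\,|z|\,|z-1|\,(1+|z|)\,\right]^{-1/2},\qquad W_1=W\left(|z|^{-1}+|z-1|^{-1}\right).
\]
The unknowns are $A_i-\partial_i(U+V)$, $\psi_i-\partial_i(U-V)$ and $\psi_i^*-\partial_i(U-V)$, treated as independent for complex $\kappa$. We take them in the Banach space of vector fields that are mirror symmetric about the real axis, with norm $\sup|f|/W$. They are divergence free, and (\ref{psi}), (\ref{A}) give their curls as $\kappa$ times quadratic polynomials in the unknowns. Each such polynomial $h$ is bounded by a multiple of $W_1$. This includes its constant term, since $|\epsilon_{ij}\partial_iU\partial_jV|=K_0|{\rm Im}\,z|$. Moreover $h$ is odd under the reflection, so $\int d^2z\,h=0$.

A divergence free field is recovered from its curl with the kernel $1/(z-z')$ and its conjugate. At large $z$, the condition $\int d^2z\,h=0$ allows us to replace this kernel by $z'/[z(z-z')]$. The scaling relation $\int d^2z'\,|z'|^{-3/2}|z-z'|^{-1}\propto|z|^{-1/2}$ then bounds the field by a multiple of $W$, both near the sources and at infinity. The equations thus define a contraction of the unit ball for $|\kappa|<\kappa_0$, where $\kappa_0>0$ is the same for all $|N^{-2}|\leq1$. Their solution is analytic in $\kappa$ and $N^{-2}$.

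For real $\kappa$ in this range $K$ is non-negative and differs from its large-$N$ limit by $\cO(N^{-2})$. Also $|K-K_0|$ is bounded by a multiple of the integrable function $W_1$, so the integral (\ref{BK}) converges for a smooth target field.

\section{Summation at large $N$}
\label{sum}

For $N\to\infty$ at fixed $\kappa$, (\ref{A}) gives $A_i=\partial_i(U+V)$, and (\ref{psi}) becomes linear. Define
\[
\sigma+i\theta=\ln\left[4\xi(\xi-1)\right],\qquad \mu=\kappa/2,
\]
so that $A_i=\partial_i\sigma$. The curl equation is solved by $\psi_i\propto e^{-i\mu\sigma}(\partial_i+i\mu\,\partial_i\sigma)\Phi$ for any $\Phi$. Away from the sources, the divergence equation then reads
\begin{equation}
\left[\partial_i\partial_i+\mu^2(\partial_i\sigma)^2\right]\Phi=0,\qquad{\rm or}\qquad
(\partial_\sigma^2+\partial_\theta^2+\mu^2)\Phi=0 .
\label{helm}
\end{equation}
Take the half plane $|z-u|<|z-v|$, slit from $u$ to the midpoint of the dipole. It is mapped conformally onto the strip $|\theta|<\pi$. The edges of the strip correspond to the slit for $\sigma<0$, and to the bisector $|z-u|=|z-v|$ for $\sigma>0$. We look for a function $\Phi$ that is even across the slit and odd across the bisector.

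This is a mixed boundary value problem of Wiener-Hopf type \cite{Noble}. For $0<\kappa<1$ let
\begin{equation}
\fl\omega_j=\sqrt{j^2-\mu^2},\qquad q^2=p^2+\mu^2,\qquad
G(p)=\prod_{n=1}^\infty\frac{n\,(n-\frac12)}{(\omega_n-p)(\omega_{n-1/2}+p)}\,.
\label{G}
\end{equation}
Similar products, with the opposite sign of $\mu^2$, define the deformed Gamma functions of plane-wave string field theory \cite{LSS}. The product formulae for the sine and cosine give
\begin{equation}
G(p)\,G(-p)=\frac{2\pi q}{\sin2\pi q}\,,\qquad G(i\mu)\,G(-i\mu)=1 .
\label{refl}
\end{equation}
We now verify that the solution is
\begin{eqnarray}
\Phi=-\int_{c-i\infty}^{c+i\infty}\frac{dp}{2\pi i}\;G(p)\,e^{p\sigma}\,\frac{\cos q\theta}{q^2}\,,\qquad -\omega_{1/2}<c<0,
\label{MB}\\
\psi_i=G(-i\mu)\,e^{-i\mu\sigma}\left(\partial_i+i\mu\,\partial_i\sigma\right)\Phi,
\label{sol}
\end{eqnarray}
with $\Phi$ extended to the other half plane as an odd function.

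At $\mu=0$ the product equals $G_0(p)=\Gamma(1-p)\Gamma(\frac12+p)/\sqrt\pi$. The ratio $G/G_0$ is a product of factors $1+(j-\omega_j)/(\omega_j\mp p)$, with $j-\omega_j=\cO(1/j)$. It therefore tends to one when $|p|\to\infty$ at a distance from the poles that is bounded below. In this region, by the reflection and Stirling formulae, $|G(p)|$ lies between constant multiples of $|p|^{1/2}e^{-\pi|{\rm Im}\,p|}$. Consequently
\[
G(p)\,\frac{\cos q\theta}{q^2}=\cO\left(|p|^{-3/2}e^{-(\pi-|\theta|)|{\rm Im}\,p|}\right).
\]
So $\Phi$ is continuous on the closed strip and solves (\ref{helm}) inside it. The same bound lets us close the contour along arcs $|p|=n+\frac14$, to the right for $\sigma<0$ and to the left for $\sigma>0$. Computing the residues with (\ref{refl}), we obtain
\begin{eqnarray}
\fl\Phi=\frac{G(i\mu)e^{i\mu\sigma}-G(-i\mu)e^{-i\mu\sigma}}{2i\mu}
+\sum_{j=1,2,\ldots}\frac{e^{\omega_j\sigma}\cos j\theta}{\omega_j\,G(-\omega_j)}\qquad(\sigma<0),
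\label{in}\\
\fl\Phi=-\sum_{j=\frac12,\frac32,\ldots}\frac{e^{-\omega_j\sigma}\cos j\theta}{\omega_j\,G(\omega_j)}\qquad(\sigma>0).
\label{out}
\end{eqnarray}
The coefficients are $\cO(j^{-3/2})$, so both series converge with all their derivatives.

The series (\ref{in}) is periodic in $\theta$ and hence smooth across the slit. The series (\ref{out}) is odd about $\theta=\pm\pi$ and hence continues smoothly across the bisector. At the midpoint $\Phi$ is bounded and the first equation in (\ref{helm}) has smooth coefficients, so the singularity there is removable. By (\ref{refl}), the first term of (\ref{in}) contributes exactly $\partial_i\sigma$ to $\psi_i$, and the other terms are $\cO(|z-u|^{\omega_1-1})$. The flux at $u$ is thus $2\pi$ and the circulation vanishes. By oddness the flux at $v$ is $-2\pi$. Finally, (\ref{out}) shows that $\psi_i$ vanishes at infinity. This proves that (\ref{sol}) solves (\ref{psi}).

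It remains to identify (\ref{sol}) with the sum of the perturbative series. For complex $|\kappa|<1$ we have ${\rm Re}\,\omega_j>0$ and $(\omega_j+i\mu)(\omega_j-i\mu)=j^2>0$, which together imply ${\rm Re}\,\omega_j>|{\rm Im}\,\mu|$. We may then choose $-{\rm Re}\,\omega_{1/2}<c<-|{\rm Im}\,\mu|$, so (\ref{sol}) is analytic in the whole disc $|\kappa|<1$. For small $|\kappa|$, (\ref{in}) and (\ref{out}) bound $\psi_i-\partial_i(U-V)$ uniformly by a multiple of $W$. Its Taylor coefficients obey bounds of the same form, by Cauchy's estimates, and solve (\ref{psi}) order by order. By uniqueness they are the perturbative coefficients.

For real $\kappa$ the function $\Phi$ is real and $|G(i\mu)|=1$. The large-$N$ kernel at all orders is therefore
\begin{equation}
K=\frac{|2z-u-v|^2}{|z-u|^2|z-v|^2}\left[(\partial_\sigma\Phi)^2+(\partial_\theta\Phi)^2+\frac{\kappa^2}{4}\,\Phi^2\right],
\label{Kexact}
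\end{equation}
with $\Phi$ given by (\ref{MB}). Its expansion in the coupling converges for $\alpha_sN<2$ at every $z\neq u,v$.

Two consequences follow. The first concerns large daughter dipoles, for which the term $j=\frac12$ dominates (\ref{out}). With $\nu=2\omega_{1/2}=\sqrt{1-\kappa^2}$, we find
\begin{equation}
K\simeq C\,\frac{|u-v|^{2\nu}}{|z|^{2+2\nu}}\quad(|z|\to\infty),\qquad C=\frac{4^{1-\nu}}{\nu^2\,G(\nu/2)^2}\,.
\label{tail}
\end{equation}
This provides a check. Expanding (\ref{G}) gives $\ln G(\nu/2)=\frac12\kappa^2\ln2+\cO(\kappa^4)$, so (\ref{tail}) predicts $K/K_0\simeq1+\kappa^2(1+\ln|\xi|)$ through second order. In the independent result (\ref{K2}), with $\phi=\arg\xi$, the two terms in braces approach $(1+\ln|\xi|)\sin^2\phi$ and $(1+\ln|\xi|)\cos^2\phi$. Both the logarithm and the constant agree.

The tail also shifts a singularity of the BFKL eigenvalue. Linearizing (\ref{BK}) with $1-s\propto|u-v|^{2\gamma}$ gives
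\begin{equation}
\Omega(\gamma)=\frac{\alpha_sN}{2\pi^2}\int d^2z\,K\left(|\xi|^{2\gamma}+|1-\xi|^{2\gamma}-1\right).
\end{equation}
This integral converges for $0<{\rm Re}\,\gamma<\nu$ and behaves as $(\alpha_sN/\pi)\,C/(\nu-\gamma)$ when $\gamma\to\nu$. The leading order pole at $\gamma=1$ has moved to $\gamma=\nu$.

The second consequence is the total splitting rate. Let $\dot\Phi=\partial_\mu\Phi$. \Eref{helm} and its derivative with respect to $\mu$ imply
\[
K=\partial_i\left[\Phi\,\partial_i\Phi+\mu\left(\dot\Phi\,\partial_i\Phi-\Phi\,\partial_i\dot\Phi\right)\right].
\]
The flux of this current at infinity vanishes. Near $u$, (\ref{in}) reduces to $\Phi=\sin(\mu\sigma+\varphi)/\mu$, where
\[
\varphi=\arg G(i\mu)=\sum_{n=1}^\infty\left[\arcsin\frac\mu n-\arcsin\frac{\mu}{n-\frac12}\right].
\]
The $\sigma$ component of the current there is $\sigma+\dot\varphi$, and the same holds near $v$. The integral of $K$ over $\sigma>\sigma_0$ is thus $-4\pi(\sigma_0+\dot\varphi)$, up to terms that vanish as $\sigma_0\to-\infty$. Subtracting the value at $\mu=0$, we get
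\begin{eqnarray}
\int d^2z\,(K-K_0)&=&4\pi\left[\sum_{n=1}^\infty\left(\frac{1}{\omega_{n-1/2}}-\frac{1}{\omega_n}\right)-2\ln2\right]\nn\\
&=&8\pi\sum_{m=1}^\infty{2m\choose m}\left(1-4^{-m}\right)\zeta(2m+1)\left(\frac{\alpha_sN}{4}\right)^{2m}.
\label{rate}
\end{eqnarray}
The bound on $K-K_0$ in Section \ref{dipole} allows us to expand under the integral sign. Every coefficient in (\ref{rate}) is positive, so {\it every odd order $\alpha_s^3,\alpha_s^5,\ldots$ corrects the BK equation at leading $N$}. The sum diverges like $8\pi/\nu$ as $\kappa\to1$, so its radius of convergence is exactly $\alpha_sN=2$.

\section{Conclusions}
\label{concl}

We have solved the classical EOMs of the wave function approach at every order for an arbitrary set of partons, \Eref{trees}. For a dipole they reduce to an $SU(2)$ problem, and the evolution takes the form (\ref{BK}) for all $N$. The absence of a leading-$N$ term at $\cO(\alpha_s^2)$ reflects a symmetry under $\alpha_s\to-\alpha_s$ and does not extend to the odd orders. The first correction to the BK kernel is (\ref{K2}), and the sum of all of them at large $N$ is (\ref{Kexact}).

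These results concern the class of corrections defined in \cite{KL,AAM1,AAM2}, and beyond $\cO(\alpha_s^3)$ they use the operator ordering (\ref{cross}). This class omits gluon and quark loops and the Bogoliubov transformation of \cite{KLW}. The exponent $\nu$ and the value $\alpha_sN=2$ are therefore exact statements about the kernel (\ref{kernel}) at large $N$, not about full QCD. We have not summed the series in closed form at finite $N$. For the terms with several active dipoles we have given the integrand and its order in $1/N$, but have not studied the integral over $z$.

\section*{References}
\begin{thebibliography}{99}

\bibitem{MV} McLerran L D and Venugopalan R 1994 {\it Phys. Rev.} D {\bf 49} 2233

\bibitem{review} Iancu E 2026 The Colour Glass Condensate, arXiv:2611.07842

\bibitem{JIMWLK} Jalilian-Marian J, Kovner A, Leonidov A and Weigert H 1999 {\it Phys. Rev.} D {\bf 59} 014014;
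Iancu E, Leonidov A and McLerran L D 2001 {\it Nucl. Phys.} A {\bf 692} 583;
Weigert H 2002 {\it Nucl. Phys.} A {\bf 703} 823

\bibitem{BK} Balitsky I 1996 {\it Nucl. Phys.} B {\bf 463} 99;
Kovchegov Y V 1999 {\it Phys. Rev.} D {\bf 60} 034008

\bibitem{KL} Kovner A and Lublinsky M 2005 Remarks on high energy evolution, hep-ph/0502071

\bibitem{AAM1} Albacete J L, Armesto N and Milhano J G 2006 $\cO(\alpha_s^2)$-corrections to JIMWLK evolution from the classical equations of motion, hep-ph/0608095

\bibitem{AAM2} Albacete J L, Armesto N and Milhano J G 2007 First correction to JIMWLK evolution from the classical equations of motion, hep-ph/0701160

\bibitem{KLW} Kovner A, Lublinsky M and Wiedemann U A 2007 arXiv:0705.1713

\bibitem{AKLP} Altinoluk T, Kovner A, Lublinsky M and Peressutti J 2009 arXiv:0901.2559

\bibitem{WW} Kovchegov Y V 1996 {\it Phys. Rev.} D {\bf 54} 5463;
Jalilian-Marian J, Kovner A, McLerran L D and Weigert H 1997 {\it Phys. Rev.} D {\bf 55} 5414

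\bibitem{LS} Li M and Skokov V V 2021 arXiv:2102.01594

\bibitem{NLO} Balitsky I and Chirilli G A 2008 {\it Phys. Rev.} D {\bf 77} 014019;
Kovner A, Lublinsky M and Mulian Y 2014 arXiv:1405.0418;
Lublinsky M and Mulian Y 2016 arXiv:1610.03453

\bibitem{CH} Caron-Huot S and Herranen M 2018 {\it J. High Energy Phys.} JHEP02(2018)058

\bibitem{resum} Iancu E, Madrigal J D, Mueller A H, Soyez G and Triantafyllopoulos D N 2015 arXiv:1502.05642;
Kovner A, Lublinsky M, Nefedov M and Skokov V 2026 arXiv:2601.02131

\bibitem{SV} Brown F C S 2004 {\it C. R. Math. Acad. Sci. Paris} {\bf 338} 527. For an arbitrary number of points see
Del Duca V {\it et al} 2016 arXiv:1606.08807, section 3.4, and
Vanhove P and Zerbini F 2018 arXiv:1812.03018

\bibitem{Noble} Noble B 1958 {\it Methods Based on the Wiener-Hopf Technique} (London: Pergamon)

\bibitem{LSS} Lucietti J, Sch\"afer-Nameki S and Sinha A 2003 hep-th/0311231

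\end{thebibliography}

\end{document}
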